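\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{A positivity proof of the settling of entropy rate coefficients for Hidden Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zuk, Domany, Kanter and Aizenman showed that each Taylor coefficient of the entropy rate of a Hidden Markov Process, in the low-noise limit, can be read off from a finite system of about half its order in length. We give a short proof that computes no derivatives. The finite-system error is bounded by a conditional mutual information. This quantity vanishes when any one intermediate site is noiseless, and since it is nonnegative it must vanish to second order. The same argument covers the almost memoryless regime, where it saves one site. We also show that the resulting orders of approximation are optimal, and that they imply convergence of the series.
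\end{abstract}

\section{Introduction}

Consider a stationary Markov chain $\{X_n\}_{n\in\mathbb{Z}}$ on $\{1,\dots,s\}$, with a strictly positive transition matrix $M=\{m_{ij}\}$ and stationary column vector $\pi$. Passing it through a memoryless channel with matrix $R=\{r_{ij}\}$ produces a \emph{Hidden Markov Process (HMP)} $\{Y_n\}$. Write $[Y]_i^j=(Y_i,\dots,Y_j)$, and let $\xi$ be the column vector of ones. The conditional entropies
\[
C_N=H([Y]_1^N)-H([Y]_1^{N-1})=H(Y_N\mid [Y]_1^{N-1})
\]
decrease to the entropy rate $\bar H$ (\cite{Cover}). Logarithms are natural.

No general closed formula for $\bar H$ is known, which has led to the study of its expansions (\cite{Jacquet,ZKD}). In the High Signal-to-Noise-Ratio (`High-SNR') regime $R$ is near the identity, and in the Almost Memoryless (`A-M') regime $M$ is near the uniform matrix. Zuk, Kanter and Domany \cite{ZKD} conjectured, for the symmetric binary High-SNR case, that the $k$-th Taylor coefficient of $C_N$ `settles' on that of $\bar H$ once $N\ge\lceil (k+3)/2\rceil$. Zuk, Domany, Kanter and Aizenman proved this for every alphabet, assuming analyticity (\cite{ZDKA,ZDKA2}), and treated the A-M regime as well (\cite{ZDKA}).

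We know of two earlier proofs with this threshold. The original one assigns a separate noise parameter to each site, and uses three lemmas, involving explicit differentiation, to decide which mixed derivatives of the conditional entropy survive. The second, by Han and Marcus \cite{HM2}, applies to a wider class called Black Holes. It combines an induction on the derivatives of the conditional probabilities, three combinatorial lemmas on the higher derivatives of $y\log y$, and the analyticity theorem of \cite{HM1}. In \cite{HM3} the same authors compare the upper and lower bounds of Birch \cite{Birch} in a still wider class, using histories of length $6k+6$.

Our proof keeps Birch's bounds, and it takes from \cite{ZDKA} the site-dependent parameters and the remark that a noiseless site separates past from future. The added observation is that the gap between Birch's bounds stays nonnegative when the noise parameters are slightly \emph{negative}. Its zeros are therefore interior minima, and this replaces all the calculations with derivatives.

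Section \ref{sec:main} contains the complete proof of the settling in both regimes. The other two sections are supplements. Section \ref{sec:sharp} locates the first coefficient that fails to settle, and Section \ref{sec:radius} shows that the analyticity assumption always holds.

\section{Finite histories and the entropy rate}
\label{sec:main}

Whenever $C_N$ and $\bar H$ are given by power series in the small parameter, we denote their $k$-th coefficients by $C_N^{(k)}$ and $C^{(k)}$. Constants in $O(\cdot)$ may depend on $N$ and on the fixed matrices.

\subsection{The High-SNR Regime}

Let $R=I+\eps T$, where $T$ has zero row sums and nonnegative off-diagonal entries, and $\eps\ge0$ is small. The second assertion below is Thm.~1 of \cite{ZDKA}.

\begin{theorem}\label{thm:snr}
For every $N\ge1$,
\begin{equation}\label{eq:snr}
C_N-\bar H=O(\eps^{2N-2})\qquad\text{as }\eps\downarrow0 .
\end{equation}
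In particular, if $C_N$ and $\bar H$ are analytic at $\eps=0$, then
\[
N\ge\Big\lceil\frac{k+3}{2}\Big\rceil\ \Rightarrow\ C_N^{(k)}=C^{(k)} .
\]
\end{theorem}

The proof has two steps. The first is a form of Birch's bounds (\cite{Birch,Cover}), which reduces the problem to a finite system.

\begin{lemma}\label{lem:birch}
$0\le C_N-\bar H\le I(X_0;Y_N\mid [Y]_1^{N-1})$.
\end{lemma}

\begin{IEEEproof}
Conditioning does not increase entropy. Also, given $X_0$, the outputs up to time $0$ are independent of the later ones. Hence for $n\ge0$,
\[
C_N\ \ge\ H(Y_N\mid [Y]_{-n}^{N-1})\ \ge\ H(Y_N\mid X_0,[Y]_1^{N-1}).
\]
The middle term is $C_{N+n+1}$, which tends to $\bar H$. The outer terms differ by $I(X_0;Y_N\mid [Y]_1^{N-1})$.
\end{IEEEproof}

The second step says that every way of making a conditional mutual information vanish costs two orders.

\begin{lemma}\label{lem:double}
Let $a,w,b$ range over finite sets. Let the numbers $P_{\vec\theta}(a,w,b)$ be real analytic in $\vec\theta$ near the origin of a Euclidean space, sum to one, and be strictly positive at $\vec\theta=0$. Let $J$ be a set of coordinates such that, whenever $\theta_j=0$ for some $j\in J$, there is a factorization
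\begin{equation}\label{eq:factor}
P_{\vec\theta}(a,w,b)=f(a,w)\,g(w,b).
\end{equation}
Then $G(\vec\theta)=I(A;B\mid W)$, computed for $(A,W,B)$ with law $P_{\vec\theta}$, satisfies $G(\theta,\dots,\theta)=O(\theta^{2|J|})$.
\end{lemma}

\begin{IEEEproof}
By continuity, $P_{\vec\theta}$ is a strictly positive probability distribution throughout a small open cube centered at the origin. On this cube $G$ is analytic and $G\ge0$.

Fix $j\in J$. Where $\theta_j=0$, eq.~(\ref{eq:factor}) makes $A$ and $B$ independent given $W$, so $G=0$. Each such point is an interior minimum of $G$, so $\partial G/\partial\theta_j=0$ there too. Thus the Taylor series of $G$ has no monomial of degree $0$ or $1$ in $\theta_j$. As this holds for all $j\in J$, every monomial has total degree at least $2|J|$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Thm.~\ref{thm:snr}]
For real $\eps_1,\dots,\eps_N$ of either sign, put
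\begin{equation}\label{eq:law}
P_{\vec\eps}(x_0,[y]_1^N)=\pi_{x_0}\sum_{[x]_1^N}\prod_{i=1}^N m_{x_{i-1}x_i}(I+\eps_iT)_{x_iy_i}.
\end{equation}
When all $\eps_i$ equal $\eps$, this is the law of $(X_0,[Y]_1^N)$. We apply Lemma \ref{lem:double} with $a=x_0$, $w=[y]_1^{N-1}$, $b=y_N$ and $J=\{1,\dots,N-1\}$.

The numbers (\ref{eq:law}) are polynomials in $\vec\eps$. They sum to one, since $M$ and $I+\eps_iT$ have unit row sums. At $\vec\eps=0$ they equal $\pi_{x_0}m_{x_0y_1}\cdots m_{y_{N-1}y_N}>0$. If $\eps_j=0$ with $j<N$, only $x_j=y_j$ contributes. The expression then splits into a sum over $[x]_1^{j-1}$, which does not involve $y_N$, times a sum over $[x]_{j+1}^N$, which does not involve $x_0$. This is (\ref{eq:factor}).

Hence $I(X_0;Y_N\mid[Y]_1^{N-1})=O(\eps^{2N-2})$, and Lemma \ref{lem:birch} gives (\ref{eq:snr}). A convergent power series that is $O(\eps^{2N-2})$ as $\eps\downarrow0$ has no terms of order $k\le2N-3$, and this inequality is the same as $N\ge\lceil(k+3)/2\rceil$.
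\end{IEEEproof}

For $\eps_i<0$ the matrix $I+\eps_iT$ is in general not a channel. This does no harm: the inequality $G\ge0$ needs only that the numbers (\ref{eq:law}) form a probability distribution. Note also that $N$ is fixed throughout, so no estimate uniform in $N$ is required.

\subsection{The A-M Regime}

Now fix $R$ and let $M=U+\delta T$, where all entries of $U$ are $1/s$ and $T\xi=0$. We discard any output symbol whose column in $R$ is zero, as it never occurs.

\begin{theorem}\label{thm:am}
For every $N\ge1$,
\begin{equation}\label{eq:am}
C_N-\bar H=O(\delta^{2N})\qquad\text{as }\delta\to0 .
\end{equation}
In particular, if $C_N$ and $\bar H$ are analytic at $\delta=0$, then $C_N^{(k)}=C^{(k)}$ for all $N\ge\lceil(k+1)/2\rceil$.
\end{theorem}

\begin{IEEEproof}
The stationary vector $\pi^t(\delta)=s^{-1}\xi^t(I-\delta T)^{-1}$ is analytic near $\delta=0$. In place of (\ref{eq:law}) take
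\[
P_{\vec\delta}(x_0,[y]_1^N)=\pi_{x_0}(\delta_0)\sum_{[x]_1^N}\prod_{i=1}^N(U+\delta_iT)_{x_{i-1}x_i}\,r_{x_iy_i}.
\]
These numbers sum to one, and they are positive at $\vec\delta=0$ because $R$ has no zero column. If $\delta_j=0$ with $1\le j\le N$, the $j$-th transition factor is constant. The expression then splits into a sum over $[x]_1^{j-1}$, free of $y_N$, times a sum over $[x]_j^N$, free of $x_0$. So Lemma \ref{lem:double} applies with $J=\{1,\dots,N\}$, and Lemma \ref{lem:birch} gives (\ref{eq:am}). The coefficients therefore agree for $k\le2N-1$.
\end{IEEEproof}

This threshold is one less than the one in Thm.~2 of \cite{ZDKA}. The reason is that $X_0$ and $Y_N$ are separated by $N$ transitions, but by only $N-1$ observations. The analyticity assertion of that theorem is contained in Prop.~\ref{prop:radius} below.

\section{The first unsettled coefficient}
\label{sec:sharp}

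Consider the symmetric binary case, in which the chain flips with probability $p\in(0,1)$ and the channel errs with probability $\eps$. Put $\delta=\frac12-p$ and $\mu=1-2\eps$.

\begin{proposition}\label{prop:sharp}
For every $N\ge1$,
\begin{equation}\label{eq:lower}
C_N-\bar H\ \ge\ \tfrac12\,\mu^4\,\big(4\eps(1-\eps)\big)^{2N-2}\,(2\delta)^{2N}.
\end{equation}
\end{proposition}

\begin{IEEEproof}
Let $D_y$ be the diagonal matrix formed from column $y$ of $R$. For a word $w$ of length $N-1$, the probabilities $P(Y_0=a,[Y]_1^{N-1}=w,Y_N=b)$ form the $2\times2$ matrix
\[
\tfrac12\,R^tMD_{w_1}M\cdots D_{w_{N-1}}MR .
\]
Its determinant is $d=\frac14\mu^2(2\delta)^N(\eps(1-\eps))^{N-1}$ for every $w$.

Each entry of a $2\times2$ probability table $Q$ differs from the product of its marginals by $\pm\det Q$. By Pinsker's inequality $D(Q\|Q')\ge\frac12\|Q-Q'\|_1^2$ (\cite{Cover}), the mutual information of $Q$ is at least $8(\det Q)^2$. Conditioned on $w$, our table has determinant $d/P(w)^2$. Therefore
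\begin{align*}
C_N-\bar H&\ge C_N-C_{N+1}=I(Y_0;Y_N\mid[Y]_1^{N-1})\\
&\ge 8d^2\sum_w P(w)^{-3}\ \ge\ 8d^2\,16^{N-1},
\end{align*}
where the last step uses the convexity of $x^{-3}$ and the fact that there are $2^{N-1}$ words. This is (\ref{eq:lower}).
\end{IEEEproof}

So neither exponent in (\ref{eq:snr}) and (\ref{eq:am}) can be raised, for any $N$. The coefficient of $\eps^{2N-2}$ has not settled if $p\ne\frac12$, and that of $\delta^{2N}$ has not settled if $\eps\notin\{0,\frac12,1\}$. As a check, the A-M series computed in \cite{ZDKA} gives $C_2-\bar H=8\mu^4(1-\mu^2)^2\delta^4+O(\delta^6)$, whose leading term is exactly the bound (\ref{eq:lower}).

\section{Convergence of the series}
\label{sec:radius}

Analyticity of $\bar H$ in the High-SNR regime was a hypothesis in \cite{ZDKA}. In both regimes it follows from Thm.~1.1 of Han and Marcus \cite{HM1}. To keep this paper self-contained we derive it from the settling. We use their device of confining the conditional distributions to a complex neighborhood of the simplex, while Schwarz's lemma takes the place of their contraction estimates. Write $\theta$ for $\eps$ or $\delta$.

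\begin{proposition}\label{prop:radius}
In either regime there is a complex disc around $\theta=0$ on which the functions $C_N$ are analytic, uniformly bounded and uniformly convergent. Their limit is an analytic extension of $\bar H$.
\end{proposition}

\begin{IEEEproof}
With $D_y$ as above, put $A_y(\theta)=MD_y$, so that $P([y]_1^N)=\pi^tA_{y_1}\cdots A_{y_N}\xi$. In both regimes
\begin{equation}\label{eq:rank}
A_y(0)=u_yv_y,
\end{equation}
where $u_y$ is a strictly positive column vector and $v_y$ is a probability row vector. Indeed, in the High-SNR regime $A_y(0)$ is $M$ with all columns but the $y$-th set to zero, and in the A-M regime its rows are equal and nonzero.

Choose a compact neighborhood $V\subset\mathbb{C}^s$ of the set of probability row vectors, so small that $\mathrm{Re}(vu_y)>0$ for all $v\in V$ and all $y$. Define
\[
q_y(v,\theta)=vA_y(\theta)\xi,\qquad \phi_y(v,\theta)=\frac{vA_y(\theta)}{q_y(v,\theta)} .
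\]
At $\theta=0$ we have $q_y=vu_y$ and $\phi_y=v_y$, an interior point of $V$. By compactness there is $\rho>0$ such that, for complex $|\theta|\le\rho$, the vector $\pi^t$ is analytic and lies in $V$, and
\[
\mathrm{Re}\,q_y(v,\theta)>0,\quad \phi_y(v,\theta)\in V\qquad\text{for all }v\in V\text{ and }y.
\]
The vectors $v^0=\pi^t$ and $v^i=\phi_{y_i}(v^{i-1},\theta)$ thus stay in $V$. It follows that every conditional probability $P(y_i\mid[y]_1^{i-1})=q_{y_i}(v^{i-1},\theta)$ is analytic for $|\theta|<\rho$, with values in one compact subset of the open right half-plane. Let $K\ge1$ bound $|z|$ and $|\log z|$ on that subset. Then
\[
C_N=-\sum_{[y]_1^N}P([y]_1^N)\log P(y_N\mid[y]_1^{N-1})
\]
is analytic for $|\theta|<\rho$, and $|C_N|\le s^NK^{N+1}\le L^N$ there, with $L=sK^2$.

By (\ref{eq:snr}) or (\ref{eq:am}), $C_N-C_{N+1}$ has a zero of order at least $2N-2$ at the origin. Schwarz's lemma gives
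\[
|C_N-C_{N+1}|\le2L^{N+1}(|\theta|/\rho)^{2N-2}.
\]
For $|\theta|<\rho/\sqrt{2L}$ this is at most $4L^2\,2^{-N}$, which is summable. So on this disc the $C_N$ are uniformly bounded and converge uniformly to an analytic function. It equals $\bar H$ at every real $\theta$ that defines an HMP.
\end{IEEEproof}

The coefficient identities in Thms.~\ref{thm:snr} and \ref{thm:am} therefore hold unconditionally.

The same reasoning gives the Black Hole theorem of \cite{HM2} for one-parameter families. There the $A_y(\theta)$ are arbitrary analytic matrices that define an HMP, have a sum with unit row sums, and satisfy (\ref{eq:rank}). The stationary vector is analytic, because the stochastic matrix $\sum_yA_y(0)$ has a positive column and so has $1$ as a simple eigenvalue. Lemma \ref{lem:double} applies to
\[
P_{\vec\theta}([y]_0^N)=\pi^t(\theta_0)A_{y_0}(\theta_0)\cdots A_{y_N}(\theta_N)\xi
\]
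with $a=y_0$, $b=y_N$ and $J=\{1,\dots,N-1\}$, the factorization coming from (\ref{eq:rank}). It yields $C_N-C_{N+1}=O(\theta^{2N-2})$. The proof of Prop.~\ref{prop:radius} then gives uniform convergence, and hence $C_N^{(k)}=C^{(k)}$ for $k\le2N-3$.

\section{Conclusion}

The settling of the coefficients comes from counting the places at which the dependence of $Y_N$ on $X_0$ can be cut. Each such place contributes one order because the conditional mutual information vanishes there, and a second order because it cannot become negative. This explains the factor of two which, as noted in \cite{ZDKA}, distinguishes the entropy from other functions of the conditional probabilities.

The argument uses the strict positivity of $M$ to keep the finite-system law inside the simplex. When $M$ has zero entries, terms such as $\eps\log\eps$ appear (\cite{HM3}). It would be interesting to know whether a similar count gives the optimal history length in that case.

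\begin{thebibliography}{9}

\bibitem{Cover}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem{Jacquet}
P.~Jacquet, G.~Seroussi and W.~Szpankowski, ``On the entropy of a hidden Markov process,'' \emph{Proc. Data Compression Conference}, 2004.

\bibitem{ZKD}
O.~Zuk, I.~Kanter and E.~Domany, ``Asymptotics of the entropy rate for a hidden Markov process,'' \emph{Proc. Data Compression Conference}, 2005.

\bibitem{ZDKA}
O.~Zuk, E.~Domany, I.~Kanter and M.~Aizenman, ``Taylor series expansions for the entropy rate of Hidden Markov Processes,'' arXiv:cs/0510005, 2005.

\bibitem{ZDKA2}
O.~Zuk, E.~Domany, I.~Kanter and M.~Aizenman, ``From finite-system entropy to entropy rate for a hidden Markov process,'' \emph{IEEE Signal Processing Letters}, vol.~13, no.~9, pp.~517--520, 2006.

\bibitem{HM2}
G.~Han and B.~Marcus, ``Derivatives of entropy rate in special families of hidden Markov chains,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~7, 2007; arXiv:cs/0603059.

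\bibitem{HM1}
G.~Han and B.~Marcus, ``Analyticity of entropy rate of hidden Markov chains,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~12, 2006; arXiv:math/0507235.

\bibitem{HM3}
G.~Han and B.~Marcus, ``Asymptotics of entropy rate in special families of hidden Markov chains,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010; arXiv:0810.2144.

\bibitem{Birch}
J.~J. Birch, ``Approximations for the entropy for functions of Markov chains,'' \emph{Ann. Math. Statist.}, vol.~33, pp.~930--938, 1962.

\end{thebibliography}

\end{document}
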